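\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\oo}{\overline\Omega}
\newcommand{\po}{\partial\Omega}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Spike clusters at a singular source]{Spike clusters at a Hardy--H\'enon source for an anisotropic planar Neumann problem: sharp conditions and integer weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider positive solutions of $-\nabla(a\nabla u)+au=a|x-q|^{2\alpha}u^p$ in a smooth bounded planar domain, with the Neumann condition and $p$ large. Clusters of spikes at $q$ were known for non-integer $\alpha$ when $q$ is a strict local maximum point of $a$. We show that, for interior $q$, non-integer $\alpha>-1$ and real-analytic $a$, clusters of any given size exist if and only if $q$ is not a local minimum point of $a$. If $\nabla a(q)\ne0$, the spikes are located by the zeros of a Laguerre polynomial. The criterion also holds for every integer $\alpha\ge2$, except possibly for one value of $|\nabla\log a(q)|$. For $q$ on the boundary and non-integer $\alpha$, we remove the assumption $\partial_\nu a(q)=0$ from the known theorem, and we characterize the smooth coefficients that admit clusters of boundary spikes.
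\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a smooth bounded domain with outer normal $\nu$, let $a$ be smooth and positive on $\oo$, and let $q\in\oo$ and $\alpha>-1$. We study the problem
\begin{equation}\label{P}
\begin{cases}
-\nabla(a(x)\nabla u)+a(x)u=a(x)|x-q|^{2\alpha}u^p,\quad u>0&\text{in }\Omega,\\
\partial_\nu u=0&\text{on }\po,
\end{cases}
\end{equation}
as $p\to+\infty$. Throughout, $\N=\{0,1,2,\dots\}$.

For $\alpha=0$ this is the stationary logarithmic Keller--Segel model, and coefficients such as $a=x_1^k$ come from rotationally symmetric domains in higher dimension. For constant $a$, solutions with separated spikes were found by Musso and Wei \cite{MW} when $\alpha=0$, and by Zhang and Yang \cite{ZY} when $\alpha\notin\N$. Spikes do not pile up in the isotropic H\'enon equation: Chen and Li \cite{CL} proved that only the mass of one singular bubble can concentrate at the source. Wei, Ye and Zhou \cite{WYZ} discovered, for an exponential nonlinearity, that anisotropy allows many bubbles to gather at a strict local maximum point of $a$. For \eqref{P} with $\alpha=0$, see \cite{Z2}.

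The closest work is that of Zhang \cite{Z1}. For $\alpha\notin\N$ he constructed solutions of \eqref{P} with arbitrarily many spikes accumulating to $q$. He assumed that $q$ is a strict local maximum point of $a$, and also that $\partial_\nu a(q)=0$ if $q\in\po$. The later papers \cite{R,Z3} on exponential nonlinearities have hypotheses of the same kind. Our aim is to find out when such clusters exist.

Fix $m\ge1$ and $0\le l\le m$, with $l=m$ if $q\in\Omega$. A \emph{configuration} $\xi$ consists of $\xi_0=q$, points $\xi_1,\dots,\xi_l\in\Omega$ and points $\xi_{l+1},\dots,\xi_m\in\po$. Let $d(\xi)$ be the least of the distances $|\xi_i-\xi_j|$, $0\le i<j\le m$, and $\operatorname{dist}(\xi_i,\po)$, $1\le i\le l$. Put $c_i=8\pi$ if $\xi_i\in\Omega$ and $c_i=4\pi$ if $\xi_i\in\po$, except that $c_0$ carries an additional factor $1+\alpha$.

\begin{definition}
Solutions $u_p$ of \eqref{P}, $p\to\infty$, form an \emph{$(m,l)$-cluster at $q$} if there are $\kappa,\theta>0$ and configurations $\xi=\xi^p$ with all $\xi_i\to q$ such that, for $D_i=\Omega\cap B(\xi_i,e^{-\theta p})$,
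\begin{enumerate}
\item[(i)] $d(\xi)\ge p^{-\kappa}$;
\item[(ii)] $u_p\le1/2$ outside $D_0\cup\dots\cup D_m$;
\item[(iii)] $\sup_{D_i}u_p\to\sqrt e$ and $p\int_{D_i}|x-q|^{2\alpha}u_p^{p+1}\to ec_i$ for $i=0,\dots,m$.
\end{enumerate}
If $q\in\Omega$ we speak of an \emph{$m$-cluster}.
\end{definition}

This is the behaviour of the solutions in \cite{Z1}. It implies that $u_p\to0$ locally uniformly away from $q$, and that $pa|x-q|^{2\alpha}u_p^{p+1}\rightharpoonup e\,a(q)(c_0+\dots+c_m)\delta_q$. We use two conditions on $a$:
\begin{enumerate}
\item[(H1)] $q$ is a strict local maximum point of $a$ on $\oo$;
\item[(H2)] for some $n\in\N$ there are points $x\ne q$ arbitrarily close to $q$ with $a(x)\le a(q)-|x-q|^n$.
\end{enumerate}
At an interior point, (H2) holds if $\nabla a(q)\ne0$ or if $D^2a(q)$ has a negative eigenvalue.

\begin{theorem}\label{T1}
Let $q\in\Omega$ and $m\ge1$, and assume {\rm(H1)} or {\rm(H2)}. Suppose that $\alpha\in(-1,\infty)\setminus\N$, or that $\alpha\in\{2,3,\dots\}$ and
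\begin{equation}\label{Lam}
\Lambda_*:=1-\Big[\Big(\frac{m+1+\alpha}{\alpha}\Big)^2-\frac14\Big]|\nabla\log a(q)|^2\ne0 .
\end{equation}
Then \eqref{P} has, for all large $p$, solutions forming an $m$-cluster at $q$. If $\nabla a(q)\ne0$, they can be chosen so that
\begin{equation}\label{Lag}
\xi_i=q-\frac{4y_i}{p}\,\frac{\nabla\log a(q)}{|\nabla\log a(q)|^2}+o\Big(\frac1p\Big),\qquad i=1,\dots,m,
\end{equation}
where $y_1,\dots,y_m$ are the zeros of the Laguerre polynomial $L_m^{(1+\alpha)}$.
\end{theorem}

\begin{theorem}\label{T2}
Let $q\in\Omega$, $m\ge1$ and $\alpha>-1$, and let $a$ be real-analytic near $q$. If $q$ is a local minimum point of $a$, strict or not, then there is no $m$-cluster at $q$, even along a sequence $p_n\to\infty$. Consequently, for $\alpha$ as in Theorem \ref{T1},
\[
\text{an $m$-cluster at $q$ exists}\iff q\text{ is not a local minimum point of }a.
\]
\end{theorem}

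\begin{theorem}\label{T3}
Let $q\in\po$, $m\ge1$ and $\alpha\in(-1,\infty)\setminus\N$.
\begin{enumerate}
\item[(a)] Under {\rm(H1)}, for every $0\le l\le m$ and all large $p$ there are solutions forming an $(m,l)$-cluster at $q$.
\item[(b)] Suppose that, near $q$, the function $a|_{\po}$ is nondecreasing along both boundary arcs leaving $q$. Then there is no $(m,0)$-cluster at $q$, even along a sequence. In every other case there are, for all large $p$, solutions forming an $(m,0)$-cluster at $q$.
\end{enumerate}
\end{theorem}

Condition \eqref{Lam} is automatic at a critical point of $a$. Hence the existence of interior clusters under the hypothesis of \cite[Theorem 1.1]{Z1} extends to all integers $\alpha\ge2$. Theorem \ref{T1} also applies at every interior point when $a=x_1^k$, a coefficient without critical points. Theorem \ref{T3}(a) gives the clusters of \cite[Theorem 1.2]{Z1} without the condition on $\partial_\nu a(q)$.

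We do not settle existence for $\alpha=1$, for integer $\alpha$ with $\Lambda_*=0$, or for integer $\alpha$ with $q\in\po$. For $\alpha=1$, a quadratic term that cancels in Appendix B survives. In the Liouville equation the corresponding term is a real obstruction \cite{DWZ1}.

We use a Lyapunov--Schmidt reduction in the tradition of \cite{DKM,EMP,EPW,Z1}. The building block is an exact radial solution, as in the free boundary problem of Dancer and Yan \cite{DY}. The errors are then exponentially small, and a Pohozaev identity gives the force on each spike. This lets us find saddle points of the reduced energy, and also exclude critical points. For integer $\alpha$ the singular bubble has an extra complex parameter, as in the work of D'Aprile, Wei and Zhang \cite{DWZ1,DWZ2} on the Liouville equation. The link between logarithmic equilibria and Laguerre zeros is due to Stieltjes \cite[\S6.7]{S}.

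Section 2 introduces the approximate solution, and Section 3 solves the projected problem. Section 4 describes the reduced problem, and Section 5 proves the theorems. The appendices treat the Green function and the extra parameter.

\section{Approximating solutions}

We normalize $q=0$, $a(0)=1$ and identify $\R^2$ with $\mathbb C$. If $q\in\po$, we work near $q$ in a conformal chart, with derivative of modulus one at $q$, in which $\Omega$ is $\{x_2>0\}$. Distances, densities and integrals near $q$ then refer to this chart. In the construction, either $\alpha\notin\N$, or $q\in\Omega$ and $\alpha=N\in\{2,3,\dots\}$. We call the latter the \emph{resonant case}.

The function $v=p\sqrt a\,u$ satisfies
\begin{equation}\label{Pv}
Lv:=-\Delta v+Vv=g(x,v),\qquad V=1+\frac{\Delta\sqrt a}{\sqrt a},\qquad g(x,v)=p\sqrt a\,|x-q|^{2\alpha}\Big(\frac{v_+}{p\sqrt a}\Big)^p,
\end{equation}
with $\partial_\nu v=\frac12(\partial_\nu\log a)v$ on $\po$. In the chart, $V$ and $g$ are multiplied by the Jacobian. In both cases, near $0$,
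\[
g(x,v)=pK(x)|x|^{2\alpha}(v_+/p)^p,\qquad K=K_*\,a^{(1-p)/2},
\]
where $K_*$ is smooth, positive and independent of $p$, $K_*(0)=1$, and $K_*\equiv1$ if $q\in\Omega$.

Let $G$ be the Green function of $L$, which is symmetric and positive. We also write $G\mu$ for the solution of $Lv=\mu$. Put $G_{ij}=G(\xi_i,\xi_j)$ for $i\ne j$. Let $G_{ii}$ be the limit, as $x\to\xi_i$, of $G(x,\xi_i)+\frac1{2\pi}\log|x-\xi_i|$ for an interior point, and of $G(x,\xi_i)+\frac1\pi\log|x-\xi_i|$ for a boundary point.

Fix $\kappa\ge2$. Let $\mathcal O_p$ be the set of configurations in a small fixed neighbourhood of $0$ with $d(\xi)\ge p^{-\kappa}$. In the resonant case there is a further parameter $B\in\mathbb C$, $|B|\le1$. All estimates are uniform in $\xi$ and $B$, and $c,C$ are positive constants. We write $\E$ for any quantity that is $O(e^{-cp})$. A quantity is \emph{negligible} if it is $O(e^{-Ap})$ for every $A$.

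\subsection*{The profile}
Let $F(t)=8(1+t/p)_+^p$, and let $w$ be the radial solution of
\[
-\Delta w=F(w)\ \text{ in }\R^2,\qquad w(0)=0 .
\]
As $p\to\infty$, $w\to w_\infty=-2\log(1+|\zeta|^2)$ in $C^2_{loc}$. Since $-|\zeta|w'(|\zeta|)$ is nondecreasing, $w\le C-3.9\log(1+|\zeta|)$ for large $p$. Hence
\begin{equation}\label{dec}
|F^{(j)}(w+t)|\le C(1+|\zeta|)^{-15/4}\qquad(|t|\le1,\ 0\le j\le3).
\end{equation}
Integrating the equation, we get $|\nabla^jw|\le C(1+|\zeta|)^{-j}$ for $j=1,2$, and
\begin{equation}\label{winf}
w=-b_p\log|\zeta|+d_p+O(|\zeta|^{-7/4}),\qquad b_p=\frac1{2\pi}\int F(w)\to4,\qquad d_p=O(1).
\end{equation}
The first formula may be differentiated once.

Given heights $M_i>0$, define $\ep_i$ and $\zeta_i$ by
\[
\ep_i^{-2}=\frac p8K(\xi_i)|\xi_i|^{2\alpha}M_i^{p-1},\quad \zeta_i=\frac{x-\xi_i}{\ep_i}\quad(i\ge1),\qquad
\ep_0^{-2}=\frac{pM_0^{p-1}}{8(1+\alpha)^2},\quad\zeta_0=\frac{x^{1+\alpha}}{\ep_0}-B .
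\]
If $\alpha\notin\N$ we take $B=0$, and only $|\zeta_0|$ and $|\zeta_0'|$ will occur. The core radii are $\delta_0=\ep_0^{1/(1+\alpha)}$ and $\delta_i=\ep_i$ for $i\ge1$. We have $-\Delta[w(\zeta_i)]=|\zeta_i'|^2F(w(\zeta_i))$ and
\begin{equation}\label{gF}
g\big(x,M_i(p+t)\big)=M_ie^{k_i(x)}|\zeta_i'|^2F(t),\qquad k_0=\log K,\quad k_i=\log\frac{K(x)|x|^{2\alpha}}{K(\xi_i)|\xi_i|^{2\alpha}}\quad(i\ge1).
\end{equation}

\begin{lemma}\label{Lpar}
Put $a_i=a(\xi_i)$. The system
\begin{equation}\label{match}
p+d_p+b_p\log\ep_i=\frac{b_p}4\sum_{j=0}^mc_j\frac{M_j}{M_i}G_{ij},\qquad i=0,\dots,m,
\end{equation}
has a solution $M_i=\sqrt{a_i}\,e^{t_i}$. It is $C^1$ in $\xi$, with derivatives $O(p^C)$. For some $t_*=t_*(p)\to1/2$,
\begin{equation}\label{ti}
t_i=t_*-\frac1p\Big[2\alpha\log|\xi_i|+\frac12\sum_jc_j\sqrt{a_j/a_i}\,G_{ij}+O(1)\Big],
\end{equation}
where the logarithm is omitted for $i=0$. Moreover $\log\ep_i=-p/b_p+O(\log p)$.
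\end{lemma}

\begin{proof}
Put $t_*=\big(2(p+d_p)/b_p-\log p\big)/(p-1)$. By the definition of $\ep_i$, the system reads
\[
(p-1)(t_i-t_*)=-2\alpha\log|\xi_i|-\frac12\sum_jc_j\sqrt{a_j/a_i}\,e^{t_j-t_i}G_{ij}+O(1),
\]
and the last term is a smooth function of $\xi$ alone. By Lemma \ref{LG}, $G_{ij}=O(\log p)$, and its derivatives are $O(p^C)$. So we have a contraction on $[0,1]^{m+1}$, and $t_i-t_*=O(p^{-1}\log p)$. Substituting this back gives \eqref{ti}.
\end{proof}

Let $r=p^{-4\kappa}$ and $\Omega_i=\Omega\cap B(\xi_i,r)$. Let $\chi_i=\chi(|x-\xi_i|/r)$, where $\chi$ is a smooth cut-off equal to $1$ on $[0,\frac12]$ and supported in $[0,1)$. The approximate solution is
\[
\V=\sum_{i=0}^mG\rho_i,\qquad\rho_i=M_i\chi_i|\zeta_i'|^2F(w(\zeta_i)).
\]
By \eqref{winf} and \eqref{match}, $p+w(\zeta_i)\le C\log p$ for $|x-\xi_i|\ge r/2$. There $F(w(\zeta_i))$ and $F'(w(\zeta_i))$ are at most $C(C\log p/p)^{p-1}$, and they vanish for $|x-\xi_i|\ge p^C$. So the cut-offs cause only negligible errors. In particular $\int\rho_i=b_pc_iM_i/4$ up to a negligible error.

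Define a weight $\omega$, a norm, and a small function $\eta$ by
\[
\omega=\begin{cases}|\zeta_i'|^2(1+|\zeta_i|)^{-3}&\text{in }\Omega_i,\\ e^{-p}|x-q|^{2\alpha}&\text{elsewhere},\end{cases}\qquad
\|h\|_*=\sup\frac{|h|}\omega,\qquad
\eta=\begin{cases}p^\kappa|x-\xi_i|^{1/2}+\E&\text{in }\Omega_i,\\ \E&\text{elsewhere}.\end{cases}
\]
Then $\int\omega\le C$, $\int\omega\eta=\E$ and $\sup\eta\to0$. We write $O_*(t)$ for a function with $\|\cdot\|_*\le Ct$. For $\mu$ supported in $\Omega_i$, let $\mathcal N_i\mu$ be its Newtonian potential, taken after even reflection if $\xi_i\in\po$.

\begin{lemma}\label{Lpot}
Let $\mu$ be supported in $\Omega_i$, with $\|\mu\|_*\le1$ and $\sigma=\int\mu$. Then
\[
G\mu=\delta_{ij}\,\mathcal N_i\mu+\sigma G_{ij}+O(\eta)\ \text{ in }\Omega_j,\qquad G\mu=O(|\sigma|\log p)+\E\ \text{ outside }\textstyle\bigcup_j\Omega_j ,
\]
and $|\mathcal N_i\mu|\le Cp|\sigma|+C(1+|x-\xi_i|/\delta_i)^{-c}$ in $\Omega_i$.
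\end{lemma}

\begin{proof}
By Lemma \ref{LG}, for $x\in\Omega_j$ and $y\in\Omega_i$, the kernel $G(x,y)$ equals $\delta_{ij}$ times the kernel of $\mathcal N_i$, plus $G_{ij}+O(\eta(x)+\eta(y))$. This gives the first formula. The second follows in the same way, because $\omega=\E$ on $\Omega_i\setminus B(\xi_i,r/2)$. In the variable $z=(x-\xi_i)/\delta_i$, the density $\mu$ is bounded in $L^s_{loc}$ for some $s>1$ and decays like $|z|^{-2-c}$. Its potential is therefore a constant multiple of $\sigma\log(\delta_i(1+|z|))$, plus $O((1+|z|)^{-c})$.
\end{proof}

\begin{proposition}\label{Perr}
In $\Omega_i$ we have $\V=M_i(p+w(\zeta_i)+\psi_i)$ with $\psi_i=O(\eta)$. Elsewhere $\V\le C\log p$. Put
\[
R=g(\cdot,\V)-L\V,\qquad W=\sum_i\chi_i|\zeta_i'|^2F'(w(\zeta_i)).
\]
Then $\|R\|_*=\E$, and $\|\partial_vg(\cdot,\V+\phi)-W\|_*\le C\|\phi\|_\infty+\E$ for $\|\phi\|_\infty\le1/2$.
\end{proposition}

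\begin{proof}
By \eqref{winf}, $\mathcal N_i\rho_i=M_i(w(\zeta_i)-d_p-b_p\log\ep_i)$ up to a negligible error. Lemma \ref{Lpot} and \eqref{match} give the description of $\V$. In $\Omega_i$ we also have $k_i=O(\eta)$. The two bounds follow there from \eqref{dec}, \eqref{gF} and $\eta(1+|\zeta_i|)^{-3/4}=\E$. Outside the $\Omega_i$, both $g$ and $\partial_vg$ are $|x-q|^{2\alpha}$ times a negligible quantity.
\end{proof}

\section{The linearized problem and the nonlinear problem}

For $i\ge1$, let $J_i=2$ if $\xi_i\in\Omega$ and $J_i=1$ if $\xi_i\in\po$. Let $J_0=2$ in the resonant case and $J_0=0$ otherwise. Put
\[
Z_{i0}=\Big(\zeta\cdot\nabla w+\frac{2(p+w)}{p-1}\Big)(\zeta_i),\qquad Z_{ij}=(\partial_jw)(\zeta_i)\quad(1\le j\le J_i),\qquad Y_{ij}=\chi_i|\zeta_i'|^2F'(w(\zeta_i))Z_{ij}.
\]
By scaling and translation invariance, $-\Delta Z_{ij}=|\zeta_i'|^2F'(w(\zeta_i))Z_{ij}$ for $0\le j\le J_i$. These functions are bounded in $\Omega_i$. Sums over $i,j$ below run over $1\le j\le J_i$.

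We use the following nondegeneracy result \cite{BP,DEM,EPW}. Let $\zeta=z^{1+\alpha}-B$, with $B=0$ if $\alpha\notin\N$. The bounded solutions of
\begin{equation}\label{lim}
-\Delta\phi=8|\zeta'|^2(1+|\zeta|^2)^{-2}\phi\quad\text{in }\R^2
\end{equation}
are spanned by $(1-|\zeta|^2)/(1+|\zeta|^2)$ and, only when $\alpha\in\N$, by the two functions $(\partial_jw_\infty)(\zeta)$. This includes $\alpha=0$, which is the case of the regular spikes.

\begin{proposition}\label{Plin}
If $p$ is large and $\phi\in C(\oo)$ solves $L\phi-W\phi=h+\sum c_{ij}Y_{ij}$ with the boundary condition of \eqref{Pv}, then
\begin{equation}\label{apr}
\|\phi\|_\infty+\sum|c_{ij}|\le C\Big(\|h\|_*+\sum\Big|\int Y_{ij}\phi\Big|+p\sum_{i=0}^m\Big|\int_{\Omega_i}hZ_{i0}\Big|\Big).
\end{equation}
If $\|h\|_*<\infty$, there is a unique solution $(\phi,c_{ij})$ with $\int Y_{ij}\phi=0$ for $1\le j\le J_i$. It is bounded by $Cp\|h\|_*$.
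\end{proposition}

\begin{proof}
Put $\mu=W\phi+h+\sum c_{ij}Y_{ij}$ and $\sigma_i=\int_{\Omega_i}\mu$. Then $\phi=G\mu$, so $\int Y_{ij}\phi=\int\mu\,GY_{ij}$ for $0\le j\le J_i$.

\emph{Step 1: the multipliers.} For $j\ge1$ the mass of $Y_{ij}$ is negligible, and Lemma \ref{Lpot} gives
\begin{equation}\label{GY}
GY_{ij}=Z_{ij}\mathbf 1_{\Omega_i}+O(\eta).
\end{equation}
The terms containing $\phi$ cancel, and we obtain
\[
\int_{\Omega_i}hZ_{ij}+\sum_{j'}c_{ij'}\int Y_{ij'}Z_{ij}=\E\|\mu\|_*.
\]
The matrix on the left tends to a positive multiple of the identity. Hence $\sum|c_{ij}|\le C\|h\|_*+\E\|\phi\|_\infty$.

\emph{Step 2: the masses.} By \eqref{winf},
\[
Z_{i0}=-b_p+\frac2{p-1}\big(p+d_p-b_p\log|\zeta_i|\big)+o(1)\qquad\text{as }|\zeta_i|\to\infty .
\]
Thus $Y_{i0}$ has mass $O(1/p)$ and, up to a negligible error,
\[
\mathcal N_iY_{i0}=Z_{i0}+b_p-\frac2{p-1}(p+d_p+b_p\log\ep_i).
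\]
By \eqref{match} and Lemma \ref{Lpot}, $GY_{i0}=\delta_{ik}(Z_{i0}+b_p)+\beta_{ik}+O(\eta)$ in $\Omega_k$, with constants $\beta_{ik}=O(p^{-1}\log p)$. Elsewhere $GY_{i0}$ is bounded. By parity in $\zeta_i$, $\int Y_{ij}Z_{i0}$ is negligible for $j\ge1$. Again the terms containing $\phi$ cancel, and
\[
\int_{\Omega_i}hZ_{i0}+b_p\sigma_i+\sum_k\beta_{ik}\sigma_k=\E(\|\phi\|_\infty+\|h\|_*).
\]
Therefore $\sum|\sigma_i|\le C\sum_i|\int_{\Omega_i}hZ_{i0}|+\E(\|\phi\|_\infty+\|h\|_*)$.

\emph{Step 3: compactness.} If \eqref{apr} fails, there is a sequence $p\to\infty$ along which $\|\phi\|_\infty=1$ and the right side of \eqref{apr} tends to $0$. Then $c_{ij}\to0$ and $p\sigma_i\to0$. By Lemma \ref{Lpot}, $\phi=o(1)$ outside the $\Omega_i$, while in $\Omega_i$
\[
\phi=\mathcal N_i\mu+o(1),\qquad|\mathcal N_i\mu|\le o(1)+C(1+|z|)^{-c},\qquad z=(x-\xi_i)/\delta_i .
\]
The potentials $\mathcal N_i\mu$ are locally equicontinuous in $z$. So for some $i$ a subsequence converges to a nonzero solution of \eqref{lim} that vanishes at infinity. The limit is even in $z_2$ if $\xi_i\in\po$. It is orthogonal, with the weight in \eqref{lim}, to the limits of $Z_{ij}$, $1\le j\le J_i$. This contradicts nondegeneracy.

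Existence follows from the Fredholm alternative in the product of $C(\oo)$ with the space of multipliers.
\end{proof}

\begin{proposition}\label{Pnl}
For large $p$ there is a function $v=\V+\phi>0$, of class $C^1$ in $(\xi,B)$, such that
\begin{equation}\label{proj}
Lv=g(x,v)+\sum c_{ij}Y_{ij},\qquad\int Y_{ij}\phi=0\quad(1\le j\le J_i),\qquad\|\phi\|_\infty+\sum|c_{ij}|\le Cp\|R\|_*=\E .
\end{equation}
The function $u=v/(p\sqrt a)$ satisfies {\rm(i)--(iii)}, and $\int_{D_i}g(x,v)=c_iM_i+o(1)$.
\end{proposition}

\begin{proof}
We solve $L\phi-W\phi=R+\mathcal Q(\phi)+\sum c_{ij}Y_{ij}$, where $\mathcal Q(\phi)=g(\cdot,\V+\phi)-g(\cdot,\V)-W\phi$. By Propositions \ref{Perr} and \ref{Plin}, this is a contraction on $\|\phi\|_\infty\le p^{-2}$, with constant $O(1/p)$. The implicit function theorem gives the $C^1$ dependence. Since $\V\ge c>0$, $v$ is positive.

For small $\theta$, Proposition \ref{Perr} gives $v\le C\theta p+C\log p$ outside the $D_i$, and (ii) follows. The remaining claims follow from \eqref{dec}, \eqref{gF} and $M_i/\sqrt{a_i}\to\sqrt e$.
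\end{proof}

It remains to choose $(\xi,B)$ so that all $c_{ij}$ vanish.

\section{Variational reduction}

Let $\mathcal J_p(\xi,B)=\frac12\int vLv-\frac1{p+1}\int g(x,v)v$ be the energy of the function $v$ in \eqref{proj}. Write $\partial_{ij}=\ep_i\,\partial/\partial(\xi_i)_j$ for $i\ge1$, and $\partial_{0j}=\partial/\partial B_j$.

\begin{proposition}\label{Pen}
There are numbers $A_i\in[c,C]$ such that
\begin{equation}\label{dJ}
\partial_{ij}\mathcal J_p=-A_ic_{ij}+o\Big(\sum|c_{i'j'}|\Big).
\end{equation}
In particular, critical points of $\mathcal J_p$ give solutions of \eqref{P}. Moreover, for some $C_p>0$ depending only on $p$,
\begin{equation}\label{en}
C_p\mathcal J_p=p\sum_{i=0}^mc_ia_i-\mathcal W(\xi)+O(1),\qquad
\mathcal W=4\alpha\sum_{i=1}^mc_ia_i\log|\xi_i|+\sum_{i,j=0}^mc_ic_j\sqrt{a_ia_j}\,G_{ij}.
\end{equation}
With constants independent of $\kappa$,
\begin{equation}\label{Wb}
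c\log\frac1{d(\xi)}-C\le\mathcal W(\xi)\le C\log\frac1{d(\xi)}+C .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{Lpar}, $\partial_{ij}\sum_k\rho_k=-M_iY_{ij}+O_*(\E)$ and $\|\partial_{ij}Y_{i'j'}\|_{L^1}\le C$. Differentiating the constraints, we get
\[
\partial_{ij}\mathcal J_p=\sum c_{i'j'}\int Y_{i'j'}\partial_{ij}v=\sum c_{i'j'}\Big(\int Y_{i'j'}\partial_{ij}\V-\int\phi\,\partial_{ij}Y_{i'j'}\Big).
\]
Now \eqref{GY} gives \eqref{dJ}. Next, by \eqref{proj} and \eqref{gF},
\[
\mathcal J_p=\Big(\frac12-\frac1{p+1}\Big)\int g(x,v)v+\E=\Big(\frac12-\frac1{p+1}\Big)\frac1{8\pi}\int_{\R^2}F(w)(p+w)\cdot\sum_ic_iM_i^2+\E .
\]
The integral over $\R^2$ is $8\pi p(1+o(1))$. Inserting \eqref{ti} gives \eqref{en}. The terms of $\mathcal W$ that link $\xi_i$ to the source add up to
\begin{equation}\label{link}
c_i\big[8(1+\alpha)\sqrt{a_i}-4\alpha a_i\big]\log\frac1{|\xi_i|}+O(1).
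\end{equation}
The bracket is close to $4(2+\alpha)>0$. By Lemma \ref{LG}, each of the other terms is, up to $O(1)$, either zero or a positive combination of logarithms of inverse distances. This proves \eqref{Wb}.
\end{proof}

The next formula applies both to the functions in \eqref{proj} and to arbitrary clusters.

\begin{proposition}\label{Pbal}
Let $q\in\Omega$ and $\alpha>-1$. Let $u=v/(p\sqrt a)>0$ satisfy {\rm(i)--(iii)}, with $\xi_i\to0$. Suppose that $Lv=g(x,v)+Y$, where $Y$ is bounded, is supported in $\bigcup\Omega_i$, and has $\|Y\|_{L^1}=\E$. Put $\sigma_i=\int_{D_i}g$ and $E_i=\int_{D_i}gv$. Then for $i=1,\dots,m$,
\begin{equation}\label{bal}
\mathcal F_i:=-\int_{\Omega_i}Y\nabla v=\lambda_i\nabla\log a(\xi_i)+\sum_{0\le j\le m,\ j\ne i}\gamma_{ij}\frac{\xi_i-\xi_j}{|\xi_i-\xi_j|^2}+O(1),
\end{equation}
where
\[
\lambda_i=\frac{(p-1)E_i}{2(p+1)},\qquad\gamma_{ij}=\frac{\sigma_i\sigma_j}{2\pi}\quad(j\ge1),\qquad\gamma_{i0}=\frac{\sigma_i\sigma_0}{2\pi}-\frac{2\alpha E_i}{p+1}.
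\]
Moreover $\lambda_i/p\to4\pi e$ and $c\le\gamma_{ij}\le C$.
\end{proposition}

\begin{proof}
By (iii), $E_i/p\to8\pi e$. Since $u^p\le2u^{p+1}+2^{-p}$, the $\sigma_j$ are bounded. Since $\sigma_j\ge\int_{D_j}gv/\sup_{D_j}v$, we have $\liminf\sigma_j\ge\sqrt e\,c_j$. Hence $\liminf\gamma_{i0}\ge16\pi e(2+\alpha)$, and the last assertions follow.

Let $\mu=g+Y$. By (ii), $g\le\E|x|^{2\alpha}$ outside the $D_j$. We insert $v=G\mu$ in $\int_{\Omega_i}\mu\nabla v$. The Newtonian self-interaction of $\Omega_i$ vanishes by antisymmetry. The regular part of $G$ contributes $O(1)$ by Lemma \ref{LG}. So
\[
\int_{\Omega_i}\mu\nabla v=-\sum_{j\ne i}\frac{\sigma_i\sigma_j}{2\pi}\frac{\xi_i-\xi_j}{|\xi_i-\xi_j|^2}+O(1).
\]
On the other hand $(p+1)g\nabla v=\nabla(gv)-gv\,\nabla\log(K|x|^{2\alpha})$, and $gv=\E$ on $\partial\Omega_i$. So
\[
\int_{\Omega_i}g\nabla v=\frac{E_i}{p+1}\Big(\frac{p-1}2\nabla\log a(\xi_i)-2\alpha\frac{\xi_i}{|\xi_i|^2}\Big)+\E .
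\]
Subtracting gives \eqref{bal}.
\end{proof}

For the functions in \eqref{proj} with $\xi_i\to0$, we have $\sigma_j\to\sqrt e\,c_j$, so
\begin{equation}\label{coef}
\frac{\lambda_i}{4\pi ep}\to1,\qquad\frac{\gamma_{i0}}{4\pi e}\to4(2+\alpha),\qquad\frac{\gamma_{ij}}{4\pi e}\to8\quad(j\ge1).
\end{equation}
An integration by parts and Proposition \ref{Perr} give $\ep_i\int Y_{ij}\partial_kv=M_i\int Y_{ij}Z_{ik}+o(1)$. Hence
\begin{equation}\label{F0}
\mathcal F_i=0\quad\Longrightarrow\quad c_{i1}=c_{i2}=0\qquad(i\ge1).
\end{equation}

The remaining multiplier $\mathbf c_0=(c_{01},c_{02})$ is exponentially smaller than the forces $\mathcal F_i$. It is computed in Appendix B.

\begin{proposition}\label{Pres}
In the resonant case, suppose that $|\xi_i|\ge c/p$ for $i\ge1$ and that $|B|=1$. Then
\[
\mathbf c_0=A\,p\,\delta_0^2\big(\Lambda(\xi)B+o(1)\big),
\]
where $A>0$ depends only on $N$, and
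\[
\Lambda(\xi)=1+\frac14|\nabla\log a(0)|^2-\Big|\frac{N+1}N\nabla\log a(0)-\frac{4(N+2)}{Np}\sum_{j=1}^m\frac{\xi_j}{|\xi_j|^2}\Big|^2 .
\]
\end{proposition}

\section{Proofs of theorems}

We use the curve selection lemma \cite{L,M}: if a point lies in the closure of a semianalytic set $S$, then there is a real-analytic curve that starts at this point and lies in $S$ for small $t>0$.

\begin{proof}[Proof of Theorem \ref{T1} under {\rm(H1)}, and of Theorem \ref{T3}(a)]
We maximize $\mathcal J_p$ over the configurations of $\mathcal O_p$ in a small closed disc about $0$, and over $|B|\le1$ in the resonant case.

There is a configuration with $|\xi_i|\le C/p$ and $d(\xi)\ge c/p$. For it, $a_i\ge1-C/p$. By \eqref{en} and \eqref{Wb}, a maximizer therefore satisfies
\[
p\sum_ic_i(1-a_i)+c\log\frac1{d(\xi)}\le C\log p
\]
for large $p$, with $c,C$ independent of $\kappa$. Choose $\kappa>C/c$. Then $d(\xi)>p^{-\kappa}$, and $\xi_i\to0$ by (H1). So $\xi$ is an interior maximizer. This finishes the proof for $\alpha\notin\N$.

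In the resonant case $\nabla a(0)=0$. We claim that $s=\min_{i\ge1}|\xi_i|$ satisfies $ps\to\infty$. If not, pass to a subsequence along which $ps$ is bounded and each ratio $|\xi_i|/s$ is bounded or tends to infinity. Multiply the points with bounded ratio by a fixed $t>1$. The new configuration is admissible for large $p$. The term $p\sum c_ia_i$ changes by $O(pt^2s^2)=o(1)$. By \eqref{link} and Lemma \ref{LG}, $\mathcal W$ decreases by at least $c\log t-C$. For large $t$ this contradicts maximality, and the claim follows.

Hence $\Lambda(\xi)\to1$. By \eqref{dJ}, $c_{ij}=o(|\mathbf c_0|)$ for $i\ge1$. If $|B|=1$, then \eqref{dJ} and Proposition \ref{Pres} give $B\cdot\nabla_B\mathcal J_p<0$, which is impossible at a maximizer. So $|B|<1$, and we have a critical point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} under {\rm(H2)}]
We may assume that (H1) fails. Take $\kappa=2$.

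\emph{Step 1: a valley of $a$.} Let $T$ be the Taylor polynomial of degree $n$ of $\log a$ at $0$. By (H2), $T(x)\le-\frac12|x|^n$ at points arbitrarily close to $0$. The set of points $x\ne0$ that minimize $T$ on the circle of radius $|x|$ is semialgebraic. So it contains a curve $\varrho e^{\mathrm i\vartheta(\varrho)}$, with $\vartheta$ analytic in a root of $\varrho$. Along this curve
\[
T=-h\varrho^\beta(1+o(1)),\qquad h>0,\quad\beta\in\mathbb Q,\quad1\le\beta\le n .
\]
Expand $T(\varrho e^{\mathrm i(\vartheta(\varrho)+t)})=\sum_jT_j(\varrho)t^j$, and let $\beta_j\in[0,\infty]$ be the order of $T_j$ at $0$. Thus $\beta_0=\beta$. Let $\varsigma\ge0$ be the least number with $\beta_j+j\varsigma\ge\beta$ for all $j$. It is rational. The function
\[
\varrho^{-\beta}\,T\big(\varrho e^{\mathrm i(\vartheta(\varrho)+\varrho^\varsigma\tau)}\big)
\]
is then analytic in $\tau\in\R$ and in a root of $\varrho$, up to $\varrho=0$. Let $Q(\tau)$ be its value at $\varrho=0$. By the choice of the curve, $Q\ge Q(0)=-h$.

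The function $Q$ is not constant. If $\varsigma>0$, this is because $\beta_j+j\varsigma=\beta$ for some $j\ge1$. If $\varsigma=0$, a constant $Q$ would give $\log a=-h|x|^\beta(1+o(1))$, and hence (H1). Therefore
\begin{equation}\label{Q}
\tau Q'(\tau)>0\qquad\text{for small }\tau\ne0 .
\end{equation}

\emph{Step 2: the limit problem.} For $s>0$ put
\[
X(s,\tau)=\varrho e^{\mathrm i(\vartheta(\varrho)+\varrho^\varsigma\tau)},\qquad\varrho=p^{-1/\beta}s .
\]
This is a local diffeomorphism. Let $\epsilon=1$ if $\varsigma=0$ and $\epsilon=0$ otherwise. In $C^1_{loc}$,
\[
p^{1/\beta}X\to se^{\mathrm i(\vartheta(0)+\epsilon\tau)},\qquad p\log a(X)\to s^\beta Q(\tau).
\]
The Taylor remainder does not contribute, because $p\cdot p^{-(n+1)/\beta}\to0$. Take $\xi_i=X(s_i,\tau_i)$ with $0<s_1<\dots<s_m$. By \eqref{bal} and \eqref{coef}, the vector field with components
\[
(4\pi e)^{-1}\mathcal F_i\cdot\partial_sX(s_i,\tau_i),\qquad(4\pi e)^{-1}\mathcal F_i\cdot\partial_\tau X(s_i,\tau_i)
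\]
converges locally uniformly, and uniformly in $B$, to the gradient of
\[
\Phi(s,\tau)=\sum_is_i^\beta Q(\tau_i)+4(2+\alpha)\sum_i\log s_i+8\sum_{i<j}\log\big|s_ie^{\mathrm i\epsilon\tau_i}-s_je^{\mathrm i\epsilon\tau_j}\big| .
\]

Since $\beta\ge1$, the function $\Phi(\cdot,0)$ is strictly concave on the cone $0<s_1<\dots<s_m$. It tends to $-\infty$ at the boundary of the cone and at infinity. Let $s^*$ be its maximum point. Choose a small $r_1>0$ and then a smaller $r_2>0$. On the box $|s-s^*|\le r_1$, $|\tau|\le r_2$, we then have
\[
(s-s^*)\cdot\nabla_s\Phi<0\qquad\text{if }|s-s^*|=r_1 .
\]
By \eqref{Q}, if $|\tau|=r_2$ we also have
\[
\tau\cdot\nabla_\tau\Phi=\sum_is_i^\beta\tau_iQ'(\tau_i)+8\epsilon\sum_{i<j}\frac{s_is_j(\tau_i-\tau_j)\sin(\tau_i-\tau_j)}{|s_ie^{\mathrm i\tau_i}-s_je^{\mathrm i\tau_j}|^2}>0 .
\]
For large $p$ these strict inequalities hold for the approximating field as well. By Brouwer's theorem it has a zero in the box. There all $\mathcal F_i$ vanish, and \eqref{F0} gives a solution of \eqref{P} when $\alpha\notin\N$. Shrinking the box slowly as $p\to\infty$, we can arrange that $(s,\tau)\to(s^*,0)$.

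\emph{Step 3: the location.} If $\nabla a(0)\ne0$, then $\beta=1$, $h=|\nabla\log a(0)|$ and $e^{\mathrm i\vartheta(0)}=-\nabla\log a(0)/h$. The numbers $y_i=hs_i^*/4$ satisfy
\[
\frac{2+\alpha}{y_i}+\sum_{j\ne i}\frac2{y_i-y_j}=1 .
\]
So $P=\prod(y-y_i)$ solves $yP''+(2+\alpha-y)P'+mP=0$, which is the equation of $L_m^{(1+\alpha)}$. This proves \eqref{Lag}. Summing over $i$ also gives $\sum_i1/y_i=m/(2+\alpha)$.

\emph{Step 4: the resonant case.} On the box, $|\xi_i|\ge c/p$. If $\nabla a(0)=0$, then $\beta\ge2$ and $\Lambda(\xi)\to1=\Lambda_*$. Otherwise, at the centre of the box, Step 3 gives
\[
\frac4p\sum_j\frac{\xi_j}{|\xi_j|^2}\to-\frac m{N+2}\nabla\log a(0),
\]
so again $\Lambda(\xi)\to\Lambda_*$. Thus, on a small box and for large $p$, $|\Lambda(\xi)-\Lambda_*|<|\Lambda_*|/2$. By Proposition \ref{Pres}, $\Lambda_*\,\mathbf c_0\cdot B>0$ for $|B|=1$. We add the component $\mathbf c_0$ to the vector field and apply Brouwer's theorem on the product of the box with $\{|B|\le1\}$. At the resulting zero, all multipliers vanish.
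\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that a cluster exists along a sequence. Apply Proposition \ref{Pbal} with $Y=0$, and put $\tau_i=a(\xi_i)/\lambda_i$. We obtain
\begin{equation}\label{sa}
\nabla a(\xi_i)+\tau_i\Big(\sum_{j\ne i}\gamma_{ij}\frac{\xi_i-\xi_j}{|\xi_i-\xi_j|^2}-e_i\Big)=0,\qquad i=1,\dots,m .
\end{equation}
Here $\tau_i>0$, $\tau_i\to0$, $\xi_i\to0$, $|e_i|\le C$ and $c\le\gamma_{ij}\le C$. Also $\gamma_{ij}=\gamma_{ji}$ for $i,j\ge1$.

Regard $(\xi,\tau,\gamma,e)$ as independent variables. Equations \eqref{sa}, these bounds and symmetries, and the conditions $\tau_i>0$ and $\xi_i\ne\xi_j$ for $0\le j<i\le m$ define a semianalytic set. Its closure contains a point with $\xi=0$. Take an analytic curve in this set starting from that point. Multiply \eqref{sa} by $\dot\xi_i/\tau_i$ and sum over $i$:
\[
\sum_i\frac1{\tau_i}\frac d{dt}a(\xi_i)+\sum_{0\le j<i\le m}\gamma_{ij}\frac d{dt}\log|\xi_i-\xi_j|=\sum_ie_i\cdot\dot\xi_i=O(1).
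\]
Each function $a(\xi_i(t))$ is analytic and has a minimum at $t=0$. So its derivative is nonnegative for small $t>0$. Each $\xi_i-\xi_j$ is analytic, vanishes at $t=0$ and is not identically zero. So $\frac d{dt}\log|\xi_i-\xi_j|\ge\frac1{2t}$ for small $t>0$. Letting $t\to0$ gives a contradiction.

Conversely, suppose that $q$ is not a local minimum point. Curve selection gives an analytic curve from $q$ in $\{a<a(q)\}$. Along it, $a-a(q)$ and $x-q$ vanish to finite order. So (H2) holds, and Theorem \ref{T1} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
In the chart, the monotonicity condition says that $x_1\partial_1a(x_1,0)\ge0$ near $0$.

\emph{Existence.} If the condition fails, there are arbitrarily small $t$ with $t\,\partial_1a(t,0)<0$. Let $I$ be the boundary segment joining $0$ to $(t,0)$. Then $a(t,0)<a^*:=\max_Ia$. Maximize $\mathcal J_p$ over the configurations of $\mathcal O_p$ lying in $I$. Compare with $m$ points of $I$ that lie within $C/p$ of a maximum point of $a|_I$ and have $d(\xi)\ge c/p$. For large $p$ this gives
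\[
p\sum_{i\ge1}c_i(a^*-a_i)+c\log\frac1{d(\xi)}\le C\log p,
\]
with $c,C$ independent of $\kappa$ and $t$. For $\kappa>C/c$ and large $p$, the maximizer has $d(\xi)>p^{-\kappa}$, and no $\xi_i$ equals $(t,0)$. So it is a critical point. Letting $t\to0$ slowly as $p\to\infty$, we obtain a cluster.

\emph{Nonexistence.} Suppose that the condition holds and that $u_p$ is an $(m,0)$-cluster. In the chart, $U=pu_p$ solves
\[
-\nabla(a\nabla U)+aJU=a\mu,\qquad\mu=pK_*|x|^{2\alpha}u_p^p,\qquad\partial_2U=0\ \text{ on }\{x_2=0\},
\]
where $J$ is the Jacobian. As in Proposition \ref{Pbal}, a subsequence of $\mu$ converges to $\sigma\delta_0$, where
\[
4\pi\sqrt e\,(m+1+\alpha)\le\sigma<\infty .
\]
By Green's formula, $U$ is bounded in $L^4(\Omega)$ and in $L^4(\po)$. It converges in $C^1$ away from $0$ to $U_\infty=\sigma G(\cdot,0)/\sqrt a$. By Lemma \ref{LG} and rescaled elliptic estimates, $U_\infty=O(|\log|x||)$ and $\nabla U_\infty=-\sigma x/(\pi|x|^2)+o(1/|x|)$.

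We integrate over the half-disc of radius $\varrho$. Below, $o(1)$ refers to $p\to\infty$ followed by $\varrho\to0$. First test the equation with $x_2U$. Since $l=0$, we have $x_2\le Ce^{-\theta p}$ on every $D_i$, so $\int x_2a\mu U\to0$. The term $\int aU\partial_2U$ is $o(1)$, by an integration by parts and the $L^4$ bounds. The term on the semicircle is $o(1)$ as well. Hence $\int x_2|\nabla U|^2=o(1)$.

Next test the equation with $x\cdot\nabla U$. By (iii),
\[
\frac{\sigma^2}{2\pi}+\frac12\int(x\cdot\nabla a)|\nabla U|^2=8\pi e(1+\alpha)(m+1+\alpha)+o(1).
\]
By the monotonicity condition, $x\cdot\nabla a\ge-Cx_2$. So the left side is at least $8\pi e(m+1+\alpha)^2+o(1)$. This is impossible for $m\ge1$.
\end{proof}

\appendix

\section{The Green function}

Let $\Gamma(x,y)=-\frac1{2\pi}\log|x-y|$ if $q\in\Omega$, and $\Gamma(x,y)=-\frac1{2\pi}\log(|x-y||x-\bar y|)$ if $q\in\po$. Finer versions of the following facts are in \cite{AP}.

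\begin{lemma}\label{LG}
Near $(0,0)$, the function $H=G-\Gamma$ is symmetric and of class $C^{1/2}$. If $q\in\Omega$, then $H(\cdot,y)$ is bounded in $C^{1,1/2}$, uniformly in $y$. The functions $G_{ij}$ are $C^1$ in $\xi$, with derivatives $O(d(\xi)^{-C})$.
\end{lemma}

\begin{proof}
The functions $G(\cdot,y)$ are bounded in $W^{1,s}$ for all $s<2$. Hence they are bounded in $L^s(\Omega)$ and $L^s(\po)$ for all $s<\infty$. We have $-\Delta_xH=-VG$. On the flat boundary, $\partial_\nu H$ is a smooth multiple of $G$. Elliptic estimates and symmetry give the first two claims, and also the third for $i\ne j$.

For $G_{ii}$, translate $x$ and $y$ by the same vector, which is tangential if $y\in\po$. This leaves the singular source unchanged. Near $y$, the difference quotients of $G$ therefore solve problems whose data converge in $L^s$. So they converge uniformly, to a continuous limit that is polynomially bounded in $1/d(\xi)$.
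\end{proof}

\section{Proof of Proposition \ref{Pres}}

Write $\delta=\delta_0$, $\zeta=\zeta_0$, $w=w(\zeta)$, $F=F(w)$, $F'=F'(w)$ and $\varrho=|x|+\delta$. Since $N\ge2$, we have $\varrho\le C\delta(1+|\zeta|)^{1/3}$, and $\ep_i\le p^C\delta^3$ for all $i$.

Call a function \emph{invariant} if the rotation by $2\pi/(N+1)$ preserves it. The functions $\zeta$, $|\zeta'|$ and $\chi_0$ are invariant. Since $N+1\ge3$, invariant functions are orthogonal, on discs centred at $0$, to linear functions and to homogeneous harmonic quadratics.

\smallskip
\emph{Step 1: the error to first order.} The first moment of $\rho_0$ vanishes. Taylor expansion of $G$, with Lemma \ref{LG}, therefore improves Proposition \ref{Perr} to
\[
\psi_0=\ell\cdot x+O(p^C\varrho^{3/2}),\qquad\ell=b_p\sum_{j\ge1}\frac{M_j}{M_0}\frac{\xi_j}{|\xi_j|^2}+O(1)=4\sum_{j\ge1}\frac{\xi_j}{|\xi_j|^2}+o(p),
\]
and to $\psi_i=O(p^C(|x-\xi_i|+\delta^{3/2}))$ for $i\ge1$. By \eqref{dec} and \eqref{gF},
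\begin{equation}\label{R1}
R=M_0\chi_0|\zeta'|^2\big(F'\ell+F\nabla k_0(0)\big)\cdot x+O_*(p^C\delta^{3/2}).
\end{equation}
In particular $\|\phi\|_\infty\le p^C\delta$. In the same way $\|\mathcal Q(\phi)\|_*\le p^C\delta^2$.

\smallskip
\emph{Step 2: a conformal correction.} Put $\tau=2(N+2)/(N+1)$. Define $\gamma,\lambda\in\mathbb C$ by
\begin{equation}\label{gl}
\ell+b_p\gamma=p\lambda,\qquad\nabla k_0(0)-\tau\gamma=-p\lambda .
\end{equation}
This is possible because $b_p-\tau\to2N/(N+1)$. Since $k_0=\frac{1-p}2\log a$, we find that $\gamma=O(p)$ and
\begin{equation}\label{lam}
\lambda=\frac{N+1}N\nabla\log a(0)-\frac{N+2}N\,\frac\ell p+o(1)=O(1).
\end{equation}
Let $f_t=\ep_0^{-1}x^{N+1}(1+t\bar\gamma x)-B$. Put
\[
S=\partial_tw(f_t)\big|_{t=0}=\nabla w(\zeta)\cdot\big(\bar\gamma x(\zeta+B)\big),\qquad S_1=S+b_p\,\gamma\cdot x .
\]
By \eqref{winf}, $|S_1|\le Cp|x|/(1+|\zeta|)$. Differentiating $-\Delta[w(f_t)]=|f_t'|^2F(w(f_t))$ at $t=0$, we get
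\[
-\Delta S_1-|\zeta'|^2F'S_1=|\zeta'|^2(\tau F-b_pF')\,\gamma\cdot x .
\]
Let $\phi_1=G(-\chi_0\Delta S_1)$. Its source is $O_*(p\delta)$ and has mean zero. Its first absolute moment is $O(p\delta^2)$. Hence $\phi_1=S_1\mathbf 1_{\Omega_0}+O(p^C\delta^2)$.

Use \eqref{R1}, \eqref{gl} and the identity $p(F'-F)=-wF'$. They show that $\phi-M_0\phi_1$ solves the equation of Proposition \ref{Plin} with
\[
h=-M_0\chi_0|\zeta'|^2wF'\,\lambda\cdot x+O_*(p^C\delta^{3/2}).
\]
The first term is $O_*(\delta)$ and is orthogonal to the invariant function $Z_{00}$. Also $\int Y_{0j}S_1=0$ by invariance. So \eqref{apr} gives $\|\phi-M_0\phi_1\|_\infty\le C\delta$. Finally $w(f_1)=w+S+O(p^2|x|^2)$. Therefore, in $\Omega_0$,
\begin{equation}\label{Psi}
v=M_0\big(p+w(f_1)+\Psi\big),\qquad\Psi=p\lambda\cdot x+O(\delta+p^C\varrho^{3/2}).
\end{equation}

\smallskip
\emph{Step 3: the second order.} We pass to the conformal variable $y=x(1+\bar\gamma x)^{1/(N+1)}$, in which $f_1=y^{N+1}/\ep_0-B$. From now on $\zeta$ denotes this function of $y$, and $w,F,F'$ are evaluated at it. The expansion of $\Psi$ in \eqref{Psi} remains true with $y$ in place of $x$. By \eqref{proj},
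\begin{equation}\label{eqPsi}
-\Delta\Psi=|\zeta'|^2\big[e^kF(w+\Psi)-F\big]-\widetilde V(p+w+\Psi)+M_0^{-1}\sum_jc_{0j}\widetilde Y_{0j}.
\end{equation}
Here $\widetilde V=V(0)+O(p|y|)$ and $\widetilde Y_{0j}$ are $V$ and $Y_{0j}$ multiplied by the Jacobian, and $k=k_0-2\log|1+\frac\tau2\bar\gamma x|$. The subtracted term is harmonic. So by \eqref{gl}, for some $k_2\in\mathbb C$,
\[
k=-p\lambda\cdot y+\frac{1-p}8\Delta\log a(0)\,|y|^2+\operatorname{Re}(k_2y^2)+O(p^C|y|^3).
\]

Fix a unit vector $\mathbf n$. Test \eqref{eqPsi} with $\tilde\chi Z$, where $Z=\mathbf n\cdot\nabla w(\zeta)$ and $\tilde\chi=\chi(2|y|/r)$. We have $-\Delta Z=|\zeta'|^2F'Z$ and $|Z|\le C(1+|y|/\delta)^{-N-1}$. Hence
\[
\int\tilde\chi Z\big(-\Delta\Psi-|\zeta'|^2F'\Psi\big)=O(p^C\delta^3).
\]
Put $s=1+w/p$ and $F_2=8s_+^{p-2}$. Then $F=s^2F_2$, $F'=sF_2$ and $F''=(1-\frac1p)F_2$. Taylor's formula gives
\[
e^kF(w+\Psi)-F-F'\Psi=Fk+\frac12F_2\Big[(sk+\Psi)^2-\frac{\Psi^2}p\Big]+O\big(p^C\varrho^3(1+|\zeta|)^{-15/4}\big).
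\]
The terms of order $p$ cancel in $sk+\Psi=-w\,\lambda\cdot y+O(\delta+p^C\varrho^{3/2})$. So its square contributes only $O(\delta^2)$ to the tested equation. The linear and harmonic quadratic parts of $k$ contribute nothing, by invariance. We obtain
\[
-\frac1{M_0}\sum_jc_{0j}\int\tilde\chi Z\widetilde Y_{0j}
=\int\tilde\chi Z|\zeta'|^2\Big[\frac{1-p}8\Delta\log a(0)F|y|^2-\frac p2F_2(\lambda\cdot y)^2\Big]-V(0)\int\tilde\chi Z(p+w)+O(\delta^2).
\]

Now set $y=\delta z$, $\zeta=z^{N+1}-B$ and $Z_\infty=\mathbf n\cdot\nabla w_\infty(\zeta)$. Since $Z_\infty=O(|z|^{-3})$, the integral $I=\int_{\R^2}Z_\infty\,dz$ converges. Since $Z_\infty$ solves \eqref{lim}, every quadratic polynomial $P$ satisfies
\[
\int8|\zeta'|^2(1+|\zeta|^2)^{-2}Z_\infty P\,dz=-I\,\Delta P .
\]
We also have $V(0)=1+\frac12\Delta\log a(0)+\frac14|\nabla\log a(0)|^2$. By dominated convergence, the right side of the tested equation equals
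\[
p\delta^2\Big[\Big(\frac12\Delta\log a(0)+|\lambda|^2-V(0)\Big)I+o(1)\Big]=-p\delta^2\big[\Lambda(\xi)I+o(1)\big],
\]
where we used \eqref{lam}. On the left side, $\int\tilde\chi Z\widetilde Y_{0j}$ tends to a fixed positive multiple of $\mathbf n_j$, and $M_0\to\sqrt e$. Finally,
\[
I=-\frac4{N+1}\int_{\R^2}\frac{\mathbf n\cdot\zeta}{1+|\zeta|^2}\,|\zeta+B|^{-2N/(N+1)}\,d\zeta .
\]
By symmetry $I=A'\,\mathbf n\cdot B$ for $|B|=1$, with $A'$ depending only on $N$. Reflecting in the line $B\cdot\zeta=0$ shows that $A'>0$, because the weight is larger on the side $B\cdot\zeta<0$. Taking $\mathbf n=(1,0)$ and $\mathbf n=(0,1)$ proves the proposition. \qed

\end{document}
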